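\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\fhi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}

\begin{document}

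\begin{center}
{\LARGE\bf A sharp threshold on the potential for collapse in\\[1mm]
a Cahn-Hilliard type model with chemotaxis}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We consider the three-dimensional Cahn-Hilliard system coupled with a Keller-Segel equation for a nutrient $\sigma$, with linear sensitivity $\chi$ and no logistic degradation, and we ask which configuration potentials $F$ prevent $\sigma$ from blowing up. The borderline is doubly exponential growth. Suppose that $F'(r)$ grows like $\exp(e^{\kappa r})$ as $r\to+\infty$ and that $F$ has a logarithmic barrier at the other phase. If $\kappa>\chi/2$, every strong solution in every smooth bounded domain is global, with locally in time bounded nutrient. If $\kappa<\chi/2$, solutions with arbitrarily small nutrient mass blow up in finite time, although the free energy is coercive. We also prove finite-time blow-up for the quartic double well, for every $\chi$ and every mass. The regularity theorem contains the Flory-Huggins potential as the case $\kappa=\infty$.

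\medskip\noindent{\bf Key words:} Cahn-Hilliard equation, chemotaxis, Keller-Segel model, finite-time blow-up, global regularity, tumor growth models.

\medskip\noindent{\bf AMS (MOS) Subject Classification:} 35B44, 35B65, 35K61, 35Q92, 92C17.
\end{abstract}

\section{Introduction}

This paper is concerned with the system
\begin{subequations}\label{sys}
\begin{align}
&\partial_t\fhi=\Delta\mu,\qquad \mu=-\Delta\fhi+F'(\fhi)-\chi\sigma,\label{CH}\\
&\partial_t\sigma=\Delta\sigma-\chi\dive(\sigma\nabla\fhi)+\alpha(\fhi,\sigma)\sigma,\label{KS}
\end{align}
posed in a smooth bounded domain $\Omega\subset\R^3$, with the boundary and initial conditions
\begin{equation}
\partial_n\fhi=\partial_n\mu=\partial_n\sigma=0\ \text{ on }\partial\Omega,\qquad (\fhi,\sigma)(0)=(\fhi_0,\sigma_0).
\end{equation}
\end{subequations}
In the application to tumor growth \cite{RSS} (see also \cite{AGG}), $\fhi$ is the phase variable, $\mu$ the chemical potential and $\sigma\ge0$ the concentration of a nutrient. The coefficient $\chi>0$ measures chemotaxis, and the rate $\alpha$ is bounded. For $\alpha=0$ the system dissipates the free energy
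\[
\cE=\int_\Omega\tfrac12|\nabla\fhi|^2+F(\fhi)+\sigma(\ln\sigma-1)-\chi\sigma\fhi .
\]
The usual choices for $F$ are the quartic double well $(r^2-1)^2$ and the Flory-Huggins potential
\begin{equation}\label{FH}
F(r)=(1+r)\ln(1+r)+(1-r)\ln(1-r)-\tfrac\lambda2r^2 .
\end{equation}
The term $-\chi\sigma\fhi$ is the one that drives collapse in the Keller-Segel model \cite{JL,Wi}. A singular potential like \eqref{FH} keeps $\fhi$ bounded and makes $\cE$ coercive, and this is the reason why it is adopted in \cite{RSS,LRS}. Coercivity, however, gives far less than a bound for $\sigma$.

Most of the available results rely on an additional stabilizing mechanism. Logistic degradation is assumed in \cite{RSS,GHW}, and also in \cite{SS}, where well-posedness is obtained if the degradation is strong compared with $\chi^2$. A sublinear sensitivity is assumed in \cite{Sch}. The closest work is that of Lasarzik, Rocca and Schimperna \cite{LRS}, who treat \eqref{sys} itself with the potential \eqref{FH}. They obtain global very weak solutions, local strong solutions and weak-strong uniqueness, and they do not expect better global regularity of $\sigma$. To our knowledge, neither large-data regularity nor blow-up has been established in the literature for \eqref{sys} in three dimensions, for any potential.

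We show that both occur, and we locate the transition. It is governed by the number
\[
\kappa=\lim\frac{F''(r)}{F'(r)\ln F'(r)},
\]
where $r$ tends to the right end of the domain of $F$, and the critical value is $\kappa=\chi/2$. The energy is coercive as soon as $F$ grows faster than $e^{\chi r}$. Hence coercivity does not prevent collapse, whereas a singular potential does.

The following heuristic picture explains the threshold. A droplet holding a small amount $M$ of nutrient has radius about $M$ and density about $M^{-2}$. Inside it, $\fhi$ rises to the level $\La$ at which $F'(\La)=M^{-2}$. The nutrient escapes from this well in a time $M^2e^{\chi\La}$, and as $M$ decreases the droplet becomes denser. While $M$ is halved, the escaped nutrient travels a distance $Me^{\chi\La/2}$, so that it raises $\fhi$ around the droplet by about $e^{-\chi\La/2}$. The collapse stops if these contributions fill the well. For $M=2^{-j}$ they form the series $\sum_j j^{-\chi/(2\kappa)}$, which converges exactly when $\kappa<\chi/2$. The picture resembles the core-halo evolution of self-gravitating systems \cite{LW,Ch}.

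For regularity we use no symmetry and no local energy inequality. A maximum principle argument bounds the Newtonian potential of $\sigma$, and this produces a scale at which the nutrient mass is small. An $\eps$-regularity lemma with the sharp threshold $e^{-\chi\La/2}$ then applies. It rests on a Hardy inequality and involves no time derivative of $\fhi$. For collapse we follow the droplet through infinitely many scales, by means of a free energy from which the escaped nutrient has been removed.

Several tools are classical: the stress tensor form of the chemotactic force, Hardy inequalities derived from positive supersolutions, the cumulative mass function of \cite{JL}, and the second energy estimate of \cite{MZ}. For polynomial potentials we adapt Winkler's energy-dissipation method \cite{Wi}. A different $\eps$-regularity argument was recently used by Shi, Wang and Yang \cite{SWY} to exclude blow-up in the chemotaxis-consumption system, where the signal is bounded and solves a second order equation.

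\medskip\noindent{\bf Plan of the paper.} The results are stated in Section~\ref{sec:main}, and Section~\ref{sec:pre} collects basic estimates. Global regularity is proved in Section~\ref{sec:reg}, and collapse below the threshold in Section~\ref{sec:blow}. Section~\ref{sec:poly} deals with polynomial potentials.

\section{Assumptions and main results}\label{sec:main}

\subsection{Notation}

We set $H=L^2(\Omega)$, $V=H^1(\Omega)$ and $H^2_n=\{v\in H^2(\Omega):\partial_nv=0\}$. The norm of $L^p$ is $\|\cdot\|_p$, and $\|\cdot\|=\|\cdot\|_2$. Balls $B_r$ are always intersected with $\Omega$. We write $f(E)=\int_Ef$ for a density $f$, and $f_\Omega$ for its mean. The Laplacian carries Neumann conditions, and $\cN f$ is the solution of $-\Delta v=f-f_\Omega$ with zero mean. The notation $a\ls b$ means $a\le Cb$, and $a\approx b$ means $a\ls b\ls a$.

\subsection{Strong solutions}

\begin{hypothesis}\label{hyp}
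We assume that $\chi>0$ and that $\alpha$ is bounded and Lipschitz continuous. The potential is of class $C^2$ on an interval $I=(r_-,r_+)\ni0$, bounded or not, and $F'(r)=\beta(r)-\lambda r$. Here $\lambda\ge0$, $\beta$ is nondecreasing, $\beta(0)=0$, and $|\beta(r)|/(1+|r|)\to\infty$ as $r\to r_\pm$. The data satisfy
\[
\fhi_0\in H^2_n,\qquad -\Delta\fhi_0+F'(\fhi_0)\in V,\qquad \sigma_0\in H^2_n,\qquad 0\le\sigma_0\not\equiv0 .
\]
\end{hypothesis}

\begin{definition}
A strong solution on $[0,T]$ is a solution of \eqref{sys} such that $\sigma\ge0$ and
\[
\fhi\in H^1(0,T;V)\cap L^\infty(0,T;W^{2,6}),\quad \mu\in L^\infty(0,T;V),\quad
\sigma\in H^1(0,T;H)\cap L^2(0,T;H^2_n)\cap C(\overline\Omega\times[0,T]).
\]
\end{definition}

\begin{proposition}\label{prop:loc}
Under Hypothesis~\ref{hyp} there is a unique strong solution on a maximal interval $[0,T_{\max})$. If $T_{\max}<\infty$, then $\limsup_{t\uparrow T_{\max}}\|\sigma(t)\|_\infty=\infty$.
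\end{proposition}

The growth of the potential is measured by the following numbers in $[0,\infty]$:
\[
\kappa_\pm=\liminf_{r\to r_\pm}\frac{\beta'(r)}{|\beta(r)|\ln|\beta(r)|},\qquad
\overline\kappa_+=\limsup_{r\to r_+}\frac{\beta'(r)}{\beta(r)\ln\beta(r)} .
\]

\begin{theorem}[Global regularity]\label{thm:reg}
Let Hypothesis~\ref{hyp} hold and let
\[
\frac1{\kappa_+}+\frac1{\kappa_-}<\frac2\chi .
\]
Then $T_{\max}=\infty$. If $\alpha=0$, then $\sigma$ is bounded on $\Omega\times(0,\infty)$.
\end{theorem}

\begin{theorem}[Collapse with coercive energy]\label{thm:blow}
Let $\Omega$ be a ball, $\alpha=0$, and let $F$ be as in Hypothesis~\ref{hyp} with
\[
0<\kappa_+\le\overline\kappa_+<\chi/2 .
\]
For every $m_0\in I$ and every $\eps>0$ there are radial data as in Hypothesis~\ref{hyp}, with $\sigma_0$ smooth and positive, such that $(\fhi_0)_\Omega=m_0$, $\int_\Omega\sigma_0\le\eps$ and $T_{\max}\le\eps$.
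\end{theorem}

\begin{corollary}[Sharp threshold]
Let $\alpha=0$, $\kappa_-=\infty$ and $\kappa_+=\overline\kappa_+=\kappa>0$. An example is $\beta(r)=\ln(1+r)+\exp(e^{\kappa r})-e$ on $(-1,\infty)$. If $\kappa>\chi/2$, all strong solutions are global and $\sigma$ is bounded. If $\kappa<\chi/2$, finite-time blow-up occurs in every ball.
\end{corollary}

\begin{theorem}[Collapse for polynomial potentials]\label{thm:poly}
Let $\Omega$ be a ball, $\alpha=0$, $I=\R$, and let $F$ be as in Hypothesis~\ref{hyp} with $c|r|^p-C\le rF'(r)\le C(|r|^p+1)$ for some $p>2$ and $c>0$. For every $m_0\in\R$ and $\mathfrak M>0$ there is $C_0$ with the following property. Every radial strong solution with $(\fhi_0)_\Omega=m_0$, $\int_\Omega\sigma_0=\mathfrak M$ and $\cE(0)<-C_0$ blows up in finite time. Smooth data of this kind exist.
\end{theorem}

\begin{remark}
For \eqref{FH} we have $\kappa_\pm=\infty$, so Theorem~\ref{thm:reg} applies for every $\chi$. Hence the local strong solutions of \cite{LRS} are global. Under the hypotheses of \cite[Thm.~2.6]{LRS}, they coincide for all times with the weak solutions having the same data.
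\end{remark}

\begin{remark}
For an even potential with $\kappa_+=\overline\kappa_+=\kappa>0$, collapse is excluded for every $\chi$ if and only if $\kappa=\infty$. For a fixed $\chi$ and an even potential, our results leave open the range $\chi/2\le\kappa\le\chi$. They also leave open the critical case $\kappa=\chi/2$ of the corollary, and the potentials whose growth lies strictly between polynomial and doubly exponential.
\end{remark}

\section{Preliminaries}\label{sec:pre}

From now on $\chi=1$. This is achieved by passing to $(\chi\fhi,\chi\mu,\chi^2\sigma)$, which divides $\kappa_\pm$ and $\overline\kappa_+$ by $\chi$. The mean of $\fhi$ is conserved, $\sigma>0$ for $t>0$, and
\begin{equation}\label{en}
\ddt\cE+\cD=\int_\Omega\alpha\sigma(\ln\sigma-\fhi),\qquad \cD=\|\nabla\mu\|^2+\int_\Omega\sigma|\nabla(\ln\sigma-\fhi)|^2 .
\end{equation}
We use three standard estimates for \eqref{CH}, see \cite{MZ} and \cite[Secs.~4.2 and 5]{LRS}:
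\begin{gather}
\ddt\|\nabla\mu\|^2+\|\nabla\partial_t\fhi\|^2\ls\|\nabla\mu\|^2+\|\partial_t\sigma\|_{V'}^2,\label{second}\\
|\mu_\Omega|\ls1+\|\fhi\|_V^2+\|\nabla\mu\|\|\nabla\fhi\|+\int_\Omega\sigma(1+|\fhi|),\qquad
\|\fhi\|_{W^{2,6}}+\|\beta(\fhi)\|_6\ls\|\fhi\|_V+\|\mu\|_V+\|\sigma\|_6 .\label{ell}
\end{gather}
They use only the monotonicity of $\beta$ and the fact that $\fhi_\Omega\in I$. The first is understood in integrated form and is justified by difference quotients.

If $\kappa_+>0$, then either $r_+<\infty$ or $F$ grows faster than every exponential at $+\infty$. Since $\sigma\fhi_+\le\frac12\sigma\ln\sigma+e^{2\fhi_+}$, the energy is then coercive. Thus \eqref{en}, \eqref{ell} and Gr\"onwall's lemma give
\begin{equation}\label{basic}
\sup_{t\le T}\Big(\|\fhi\|_V+\int_\Omega\sigma(1+|\fhi|)\Big)+\int_0^T\cD\le C,\qquad \|\mu\|_V\le C(1+\|\nabla\mu\|).
\end{equation}
Here $C$ depends on the data only through $\fhi_\Omega$ and an upper bound for $\cE(0)$. It is independent of $T$ if $\alpha=0$.

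\begin{proof}[Proof of Proposition~\ref{prop:loc}]
Let $\tilde\sigma$ satisfy $\tilde\sigma(0)=\sigma_0$, $0\le\tilde\sigma\le2\|\sigma_0\|_\infty$ and $\|\partial_t\tilde\sigma\|_{L^2(0,T;V')}\le1$. By the theory of monotone operators, \eqref{CH} with $\tilde\sigma$ in place of $\sigma$ has a unique solution, and \eqref{second}-\eqref{ell} bound $\nabla\fhi$ in $L^\infty$. Solve the linear equation \eqref{KS} with this drift and with the coefficient $\alpha(\fhi,\tilde\sigma)$. The solution lies in the same set if $T$ is small in terms of $\|\fhi_0\|_V$, $\|\mu(0)\|_V$, $\|\sigma_0\|_V$ and $\|\sigma_0\|_\infty$. For differences, testing with $\cN(\fhi_1-\fhi_2)$ and with $\sigma_1-\sigma_2$ gives
\[
\|\fhi_1-\fhi_2\|_{L^2(V)}+\|\sigma_1-\sigma_2\|_{L^\infty(H)}\ls\|\tilde\sigma_1-\tilde\sigma_2\|_{L^2(H)} .
\]
So the map is a contraction in $L^2(0,T;H)$ for small $T$, and uniqueness follows as well.

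Suppose that $\sigma$ is bounded on $[0,T_{\max})$ with $T_{\max}<\infty$. Testing the three equations with $\mu$, $\partial_t\fhi$ and a large multiple of $\sigma$ bounds $\fhi$ in $L^\infty(V)$, and $\nabla\mu$ and $\nabla\sigma$ in $L^2(H)$. Then \eqref{second}-\eqref{ell} bound $\mu$ in $L^\infty(V)$ and $\nabla\fhi$ in $L^\infty$. Hence $\sigma\in L^\infty(V)$, and the solution can be continued.
\end{proof}

Let $H_\tau=e^{\tau\Delta}$, with kernel $G_\tau$. For $\tau\le1$ and $j\le2$ one has \cite{EI,CK}
\begin{equation}\label{heat}
|\nabla^jG_\tau(x,y)|\ls\tau^{-\frac{3+j}2}e^{-c|x-y|^2/\tau},\qquad G_\tau(x,y)\gs\tau^{-3/2}\ \text{ if }|x-y|\le4\sqrt\tau .
\end{equation}
Therefore, for $s\ge1$ and $j=0,1$, the $j$-th derivatives of the kernel of $(s-\Delta)^{-1}$ are bounded by $C|x-y|^{-1-j}e^{-c\sqrt s|x-y|}$. In particular $\|(s-\Delta)^{-1}\|_{L^p\to L^\infty}\ls s^{3/(2p)-1}$ for $p>3/2$.

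A \emph{cutoff for $B_r$} is a function $0\le\eta\le1$, equal to $1$ on $B_r$ and supported in $B_{2r}$, with $\partial_n\eta=0$ and $|\nabla^j\eta|\ls r^{-j}$ for $j\le2$. Such functions exist for small $r$, as is seen in boundary normal coordinates. Finally, if $\partial_n\fhi=0$ and $W$ is a vector field tangent to $\partial\Omega$, integration by parts gives the stress identity
\begin{equation}\label{stress}
\int_\Omega\big(-\Delta\fhi+B'(\fhi)\big)\nabla\fhi\cdot W=\int_\Omega\nabla W(\nabla\fhi,\nabla\fhi)-\big(\tfrac12|\nabla\fhi|^2+B(\fhi)\big)\dive W .
\end{equation}

\section{Global existence of strong solutions}\label{sec:reg}

Fix $T>0$ and $T'<T_{\max}$ with $T'\le T$, and let $K$ be the maximum of $\sigma$ on $\overline\Omega\times[0,T']$. We assume that $K$ is very large and derive a contradiction. All constants are independent of $K$ and $T'$, and also of $T$ if $\alpha=0$. By Proposition~\ref{prop:loc}, this proves Theorem~\ref{thm:reg}. Note that $\sigma\ls1$ on some fixed interval $[0,T_0]$.

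Choose $\gamma\in(0,1/4)$ with $1/\kappa_++1/\kappa_-<2-4\gamma$, and set
\[
L=\ln K,\qquad \La=(2-4\gamma)\ln L .
\]

\subsection{Proof of Theorem~\ref{thm:reg}: a priori estimates}

We have $\|\partial_t\sigma\|_{V'}^2\ls K(\cD+\|\alpha\|_\infty^2)$, so \eqref{second} and \eqref{basic} give $\|\mu\|_V\ls K^{1/2}$. Put $b=\beta(\fhi)_+$, $g=\mu+\lambda\fhi+\beta(\fhi)_-$ and $B(r)=\int_0^r\beta_+$. Testing the second of \eqref{CH} with $-\beta(\fhi)_-^5$ and with $(b-K)_+^5$, we find
\begin{equation}\label{eqphi}
-\Delta\fhi=\sigma-b+g,\qquad \|g\|_6+\|(b-K)_+\|_6\ls K^{1/2}.
\end{equation}
Since $\beta'\ge|\beta|$ near $r_\pm$, we have $(K-\Delta)(\fhi-\beta^{-1}(2K))_+\le|g|$. The same argument applies at the other end. Hence
\[
\fhi_*:=\beta^{-1}(-K)-CK^{-1/4}\le\fhi\le\beta^{-1}(2K)+CK^{-1/4}=:\fhi^* .
\]
Integrating the lower bounds for $(\ln\ln|\beta|)'$, and writing $\fhi-\fhi_*$ as $(K-\Delta)^{-1}$ of its source, we get
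\begin{equation}\label{range}
\fhi^*-\fhi_*\le\La-1,\qquad \|\nabla\fhi\|_\infty\ls\La K^{1/2}.
\end{equation}
In the same way,
\begin{equation}\label{top}
\beta^{-1}(y')-\beta^{-1}(y)\ls L^{-1}\ln(y'/y)\qquad\text{for }K^{1/2}\le y\le y'.
\end{equation}
For $\Theta\in[K^{1/2},K]$ put $\eps(\Theta)=L^{-1}\ln(4K/\Theta)$. Then $\fhi^*-\beta^{-1}(\Theta)\ls\eps(\Theta)$. Distinguishing $b\le\Theta$ from $b>\Theta$ gives
\begin{equation}\label{layer}
(\fhi^*-\fhi)b+B(\fhi)\ls\eps(\Theta)b+\La\Theta .
\end{equation}

\begin{lemma}[Hardy inequalities]\label{lem:hardy}
For $f\in V\cap L^\infty$ let $\cR(f)=\int(\fhi^*-\fhi)(b+|g|)f^2$. Then
\[
\int f^2|\nabla\fhi|^2\le4\La^2\|\nabla f\|^2+2\cR(f),\qquad \int(-\Delta\fhi)f^2\le\La\|\nabla f\|^2+\cR(f).
\]
\end{lemma}

\begin{proof}
Let $w=\fhi^*-\fhi$ and recall that $\Delta\fhi\le b+|g|$. The first inequality follows from
\[
\int f^2|\nabla\fhi|^2=2\int wf\nabla\fhi\cdot\nabla f+\int wf^2\Delta\fhi .
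\]
For the second, let $U=\La-w\in[1,\La]$. Integration by parts gives $\int(-\Delta\fhi)f^2/U\le\|\nabla f\|^2$. Now use $1=\La/U-w/U$.
\end{proof}

Set $e_\tau=|\nabla\fhi|^2+B(\fhi)+\tau(g^2+\sigma)$. Test \eqref{KS} with $G_\tau(x,\cdot)$, substitute $\sigma=-\Delta\fhi+b-g$ in the chemotactic term, and use \eqref{stress} and \eqref{heat}. This gives
\begin{equation}\label{vir}
\big|(\partial_t-\partial_\tau)H_\tau\sigma(x,t)\big|\ls\tau^{-5/2}\int_\Omega e_\tau(y,t)\,e^{-c|x-y|^2/\tau}\,dy .
\end{equation}
Testing \eqref{eqphi} with a cutoff gives $b(B_r)\ls\sigma(B_{2r})+\La r+K^{1/2}r^{5/2}$. By Lemma~\ref{lem:hardy} and \eqref{layer}, for every ball and every $\Theta\in[K^{1/2},K]$,
\begin{equation}\label{ebound}
\int_{B_r}e_{r^2}\ls\La^2r+\La\Theta r^3+\eps(\Theta)\sigma(B_{4r})+\La K^{1/2}r^{5/2}+Kr^4 .
\end{equation}

\begin{lemma}[Morrey bound]\label{lem:morrey}
Let $S(\tau)=\sup_{t\le T'}\|H_\tau\sigma(t)\|_\infty$. There is $\xi>0$, independent of $K$, such that $S(\tau)\ls\La^2/\tau$ for $\tau\le K^{-1+\xi}$.
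\end{lemma}

\begin{proof}
The claim is trivial for $\tau\le K^{-1}$. Let $K^{-1}\le\tau<\tau'\le K^{-1/2}$ and $\Theta\in[K^{3/4},K]$. Integrate \eqref{vir} along $s\mapsto(\tau+s,t-s)$, until $\tau+s=\tau'$ or $t-s=0$. By \eqref{ebound},
\[
S(\tau)\le S(\tau')+\|\sigma_0\|_\infty+C\int_\tau^{\tau'}\Big(\eps(\Theta)S(y)+\frac{\La^2}y+\La\Theta\Big)\frac{dy}y .
\]
For $\Theta=K^{1-\xi}$ with $\xi>0$ fixed we have $C\eps(\Theta)\le C_1\xi$. If $C_1\xi\le1/2$, Gr\"onwall's lemma yields
\[
S(\tau)\ls(\tau'/\tau)^{C_1\xi}\big(S(\tau')+\La LK^{1-\xi}\big)+\La^2/\tau .
\]
Take $\xi_0=\min\{\frac14,\frac1{2C_1}\}$, $\xi_j=2^{-j}\xi_0$, an integer $J\ge2C_1$, and $\tau_j=K^{-1/2-j/(2J)}$. The mass bound gives $S(\tau_0)\ls K^{3/4}$. Apply the last inequality with $\tau'=\tau_j$ and $\xi=\xi_j$. By induction, $S(\tau)\ls K^{1-\xi_{j+1}}+\La^2/\tau$ on $[\tau_{j+1},\tau_j]$ for $j<J$. The claim follows with $\xi=\xi_J$.
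\end{proof}

We now fix the scales
\[
N=L^{1-\gamma},\quad r_0=K^{-1/2},\quad r_1=e^Nr_0,\quad s_0=r_1^{-2},\quad \theta=\La^{-4},\quad \eps=L^{-\gamma/2}.
\]
Note that $r_1=K^{-1/2+o(1)}$ and $\eps(s_0/L)\ls L^{-\gamma}$. For every ball of radius $r\le r_1$ and every time, Lemma~\ref{lem:morrey} and \eqref{ebound} give
\begin{equation}\label{morrey}
\int_{B_r}(\sigma+b+e_{r^2})\ls\La^2r,\qquad \int_{B_r}(|g|+r^2g^2+r^2\sigma)\ls K^{-1/5}r .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:reg}: decay of the local mass}

Fix $x_0\in\overline\Omega$ and $t_0\in[T_0,T']$. Balls are now centered at $x_0$. For $\theta r_0\le r\le r_1$ define
\[
n(\rho)=\sup_{t_0-\rho^2\le t\le t_0}\frac{\sigma(B_\rho,t)}\rho,\qquad
m(r)=\frac1N+\La^2\Big(\frac r{r_1}\Big)^{1/2}+\sup_{r\le\rho\le r_1}\Big(\frac r\rho\Big)^{1/2}n(\rho).
\]
Then $m(r)\ls\La^2$, and $m(\rho)\le(\rho/r)^{1/2}m(r)$ for $\rho\ge r$.

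\begin{lemma}\label{lem:ell}
Let $t_0-r^2\le t\le t_0$ and $M=rm(r)$, and let $c$ be a median of $\fhi(t)$ on $B_{2r}$. Then
\[
b(B_{2r})\ls M,\qquad \int_{B_{2r}}(\fhi-c)^2\ls rM^2,\qquad \int_{B_r}e_{r^2}\ls\big(\osc_{B_{2r}}\fhi+\eps\big)M .
\]
Moreover $\int_{B_{2r}}\big(B(\fhi)+(\fhi^*-\fhi)(b+|g|)\big)\ls\eps M$, and
\begin{equation}\label{tails}
\sigma(B_\rho)+\La^{-1}\int_{B_\rho}e_{r^2}\ls(\rho/r)^3M\qquad\text{for all }\rho\ge r .
\end{equation}
\end{lemma}

\begin{proof}
For $r\le\rho\le r_1/2$ let $v=(\fhi-\beta^{-1}(\rho^{-2}/L))_+$. Kato's inequality gives $-\Delta v\le(\sigma-b+g)1_{\{v>0\}}$, and \eqref{top} gives $v\ls L^{-1}(\ln L+\rho^2b)$. Testing with a cutoff for $B_\rho$, we get
\[
b(B_\rho)\ls\sigma(B_{2\rho})+\rho/N+L^{-1}b(B_{2\rho}).
\]
Multiply by $r^{1/2}\rho^{-3/2}$, take the supremum over $\rho$, and use \eqref{morrey} for $\rho\ge r_1/2$. The last term is absorbed, and $b(B_\rho)\ls\rho(\rho/r)^{1/2}m(r)$ for $r\le\rho\le2r_1$.

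Next write $\fhi-\fhi_*=(s_0-\Delta)^{-1}\big(\sigma-b+g+s_0(\fhi-\fhi_*)\big)$. The source has total variation $\ls\rho(\rho/r)^{1/2}m(r)$ in $B_\rho$ for $r\le\rho\le r_1$, and $\ls\La^2r_1$ in every ball of radius $r_1$. Its part in $B_{4r}$ produces a function of $L^2(B_{2r})$-norm $\ls r^{1/2}M$. Summing over dyadic shells, the rest produces a function with gradient $\ls m(r)/r$ on $B_{2r}$. This proves the second bound.

The bound by $\eps M$ follows from \eqref{layer} with $\Theta=s_0/L$ and from \eqref{morrey}. Testing \eqref{eqphi} with $\eta^2(\fhi-c)$ gives
\[
\int_{B_r}|\nabla\fhi|^2\ls\osc_{B_{2r}}\fhi\int_{B_{2r}}\big(|\Delta\fhi|+r^{-2}|\fhi-c|\big)\ls M\osc_{B_{2r}}\fhi ,
\]
which proves the third bound. Applying it with radius $\rho\le r_1$, and using \eqref{morrey} for $\rho>r_1$, we obtain \eqref{tails}.
\end{proof}

\begin{lemma}[Decay]\label{lem:decay}
Let $r_0\le r\le r_1$. Suppose that one of the following holds:
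\begin{itemize}
\item[(a)] $\osc_{B_{2r}}\fhi(t)\le\La^{-13}$ for $t_0-r^2\le t\le t_0$;
\item[(b)] $m(r)\le L^{-1+5\gamma/4}$.
\end{itemize}
Then $m(\theta r)\le1/N+m(r)/2$.
\end{lemma}

\begin{proof}
Let $M=rm(r)$, and let $\langle\cdot\rangle$ denote the average over $t\in[t_0-r^2,t_0]$. We first show that
\begin{equation}\label{small}
\Big\langle\int_{B_r}e_{r^2}\Big\rangle\ls\La^{-13}M .
\end{equation}
In case (a) this is Lemma~\ref{lem:ell}. In case (b) set
\[
s=L^\gamma r^{-2},\quad h=\La+2,\quad s_1=se^h,\quad
\Psi(\sigma)=\min\Big\{1,\frac{\ln_+(\sigma/s)}h\Big\},\quad Z(\sigma)=\sigma\int_\sigma^\infty\frac{\Psi(y)}{y^2}\,dy .
\]
The choice of $\La$ gives the key inequality
\[
s_1M^2\ls L^{\gamma}L^{2-4\gamma}L^{-2+5\gamma/2}=L^{-\gamma/2}.
\]
We denote by $\omega$ any quantity bounded by a fixed negative power of $L$. We have $0\le Z\le\min\{1,\sigma/s\}$, $0\le\sigma Z'=Z-\Psi$ and $Z''=-\Psi'/\sigma$. Hence \eqref{KS} gives
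\[
\partial_tZ=\Delta Z+h|\nabla\Psi|^2-\dive(Z\nabla\fhi)+\Psi\Delta\fhi+\alpha\sigma Z' .
\]
Test this with $\eta^2$, where $\eta$ is a cutoff for $B_r$. By \eqref{tails}, $\int_{B_{2r}}Z\ls L^{-\gamma}r^2M$ and $\int_{B_{2r}}|\nabla\fhi|^2\ls\La M$. Since $Z^2\le Z$, we obtain
\begin{equation}\label{ent}
h\Big\langle\int\eta^2|\nabla\Psi|^2\Big\rangle\le\Big\langle\int\eta^2\Psi(-\Delta\fhi)\Big\rangle+\omega M .
\end{equation}
Let $f=\eta\Psi$ and $\sigma'=\sigma1_{\{\sigma<s_1\}\cap B_{2r}}$, so that $\|\sigma'\|_{6/5}\ls s_1^{1/6}M^{5/6}=\omega M^{1/2}$. Split $\Psi=\Psi^2+\Psi(1-\Psi)$ and use $-\Delta\fhi\le\sigma+|g|$ in the second part. Lemmas~\ref{lem:hardy} and \ref{lem:ell} and the Sobolev inequality give
\[
\int\eta^2\Psi(-\Delta\fhi)\le\La\|\nabla f\|^2+\|f\|_6\|\sigma'\|_{6/5}+\omega M
\le(\La+\tfrac12)\|\nabla f\|^2+\omega M\le(\La+1)\int\eta^2|\nabla\Psi|^2+\omega M .
\]
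The last step uses $\Psi^2\le\sigma/s$. Since $h=\La+2$, \eqref{ent} yields $\langle\|\nabla f\|^2\rangle\le\omega M$.

Now test \eqref{eqphi} with $\eta^2(\fhi-c)$, with $c$ as in Lemma~\ref{lem:ell}. The term containing $\nabla\eta$ is $\ls(\La m(r))^{1/2}M=\omega M$. Split $\eta^2=f^2+\eta^2(1-\Psi^2)$ in the remaining term. By Lemma~\ref{lem:hardy},
\[
\int f^2(\fhi-c)(-\Delta\fhi)=\int f^2|\nabla\fhi|^2+2(\fhi-c)f\nabla\fhi\cdot\nabla f\ls\La^2\|\nabla f\|^2+\omega M .
\]
By the monotonicity of $\beta$,
\[
\int\eta^2(1-\Psi^2)(\fhi-c)(\sigma-b+g)\le\|\eta(\fhi-c)\|_6\|\sigma'\|_{6/5}+\beta(c)_+\int_{B_{2r}}|\fhi-c|+\omega M\le\omega M .
\]
Here we used $\|\eta(\fhi-c)\|_6^2\ls\La M$, $\beta(c)_+\ls M/r^3$ and $\int_{B_{2r}}|\fhi-c|\ls r^2M$. This proves \eqref{small}.

Let now $\theta r\le\rho\le r/\La$ and $t_0-\rho^2\le t\le t_0$. We have $\sigma(B_\rho,t)/\rho\ls\rho^2H_{\rho^2}\sigma(x_0,t)$. Integrate \eqref{vir} backward over a time $r^2/\La$, using \eqref{small} inside $B_r$ and \eqref{tails} outside. This gives
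\[
n(\rho)\ls\big(\La^{3/2}(\rho/r)^2+\theta^{-3}\La^{-13}+\theta^{-3}\La e^{-c\La}\big)m(r)\ls\La^{-1/2}m(r).
\]
For $r/\La\le\rho\le r$ we have $(\theta r/\rho)^{1/2}n(\rho)\le\La^{-1/2}m(r)$ directly. All remaining terms of $m(\theta r)$, except $1/N$, gain a factor $\theta^{1/2}$. The lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reg}: potential bound and conclusion}

\begin{lemma}\label{lem:pot}
The function $P=(s_0-\Delta)^{-1}\sigma$ satisfies $P\le\La^{18}$ on $\Omega\times[0,T']$.
\end{lemma}

\begin{proof}
Suppose that its maximum $\Pi$ exceeds $\La^{18}$ and is attained at $(x_0,t_0)$. Then $t_0\ge T_0$. Let $c=\beta^{-1}(s_0/L)$ and
\[
w=\fhi_*+(c-\fhi_*)P/\Pi-(s_0-\Delta)^{-1}(s_0/L+|g|)\le c .
\]
On $\{\fhi<w\}$ we have $b\le s_0/L$, and therefore $(s_0-\Delta)(\fhi-w)\ge0$. Hence $\fhi\ge w$ everywhere, that is,
\begin{equation}\label{sat}
c-\La(\Pi-P)/\Pi-C/L\le\fhi\le\fhi^*\le c+\eps .
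\end{equation}
Let $P_r=\int_{r^2}^\infty e^{-s_0\tau}H_\tau\sigma\,d\tau\le P$. By \eqref{heat}, \eqref{vir}, \eqref{morrey} and the semigroup property,
\[
P_{r_1}\ls\La^2,\qquad r|\nabla P_r|+r^2|\partial_tP_r|\ls\La^2\quad(r\le r_1).
\]
Also $P-P_{r_0}\le1$. So there is $r_*\in(r_0,r_1)$ with $P_{r_*}(x_0,t_0)=\Pi-\La^3$, and then $P\ge\Pi-2\La^3$ on $B_{2r_*}\times[t_0-r_*^2,t_0]$.

By \eqref{sat}, case (a) of Lemma~\ref{lem:decay} holds for all $r\in[r_0,r_*]$. Hence $m(r)\ls2^{-j}\La^2+1/N$ when $r_0\le r\le\theta^jr_*$. Since $H_{r^2}\sigma(x_0,t_0)\ls m(r)/r^2$, we get
\[
\La^3=(P-P_{r_*})(x_0,t_0)\ls1+\int_{r_0}^{r_*}m(r)\frac{dr}r\ls\La^2\ln\La ,
\]
a contradiction.
\end{proof}

Now choose $(x_0,t_0)$ with $\sigma(x_0,t_0)=K$. Let $R=\La^2\rho\le r_1$ with $\rho\ge r_0$. By \eqref{vir} and \eqref{tails}, $|\partial_tH_{R^2}\sigma(x_0,t)|\ls\La m(R)R^{-4}$ for $t_0-\rho^2\le t\le t_0$. As $\sigma(B_\rho)\ls R^3H_{R^2}\sigma(x_0)$, it follows that
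\[
n(\rho)\ls\La^2R^2H_{R^2}\sigma(x_0,t_0)+\La^{-1}m(R).
\]
For $\La^2\rho>r_1$ we use $n(\rho)\ls\La^2$. Since $n(\rho)\le2n(\rho')$ for $\rho\le\rho'\le2\rho$, integration gives
\[
\int_{r_0}^{r_1}m\,\frac{dr}r\ls\La^2+\int_{r_0}^{r_1}n\,\frac{d\rho}\rho\ls\La^2P(x_0,t_0)+\La^2\ln\La+\La^{-1}\int_{r_0}^{r_1}m\,\frac{dr}r .
\]
By Lemma~\ref{lem:pot} the left-hand side is $\ls\La^{20}$. Since $\ln(r_1/r_0)=N$, some $r\in[r_0,r_1]$ satisfies (b) of Lemma~\ref{lem:decay}. That lemma shows that (b) passes from $r$ to $\theta r$. So $m(r)\le L^{-1+5\gamma/4}$ for some $r\in[\theta r_0,r_0]$.

Let $\tau=\theta^2r_0^2$. Duhamel's formula for \eqref{KS}, together with \eqref{range} and \eqref{tails}, gives
\[
K\le H_\tau\sigma(x_0,t_0-\tau)+CK\big(\|\nabla\fhi\|_\infty\tau^{1/2}+\tau\big)\ls K\big(\La^{12}m(r)+\La^{-3}\big).
\]
This is impossible for large $K$, and Theorem~\ref{thm:reg} is proved.\qed

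\section{Finite-time collapse below the threshold}\label{sec:blow}

The symbols introduced in Section~\ref{sec:reg} receive new meanings here. We take the unit ball, the radius being immaterial, and write $r=|x|$. After translating $\fhi$ and $\mu$ we may assume $m_0=0$. Solutions with radial data are radial by uniqueness. We construct data depending on a small number $M_0$ and assume, for a contradiction, that $T_{\max}>M_0$. All constants are independent of $M_0$, and $o(1)$ is uniformly small as $M_0\to0$.

\subsection{Proof of Theorem~\ref{thm:blow}: the induction scheme}

Fix $d\in(0,1)$ with $[-d,d]\subset I$, and let $T_d$ be the truncation to this interval. Set
\[
b=\beta-\beta\circ T_d,\qquad B(z)=\int_0^zb,\qquad f=F'-b,\qquad g=\mu-f(\fhi).
\]
Then $b$ is nondecreasing and vanishes on $[-d,d]$, and $f$ is Lipschitz continuous. Writing $b$ also for $b(\fhi)$, we have
\begin{equation}\label{dec}
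-\Delta\fhi+b=\sigma+g,\qquad \fhi=P-\cN b+Y,\qquad\text{where } P=\cN\sigma,\quad Y=\cN g .
\end{equation}
Testing with monotone functions of $\fhi$ gives $\|b_-\|_6\le\|g\|_6$ and $\int|b|\le\int_{\{|\fhi|>d\}}(\sigma+|g|)$. Our data will satisfy $\cE(0)\ls1$. By \eqref{basic}, $\|\nabla f(\fhi)\|\ls1$, and $k=1+\|g\|_V$ satisfies $\int_0^{M_0}k^2\ls1$. The mass function $m(r,t)=\sigma(B_r,t)$ solves
\begin{equation}\label{mass}
m_t=m_{rr}-\frac2rm_r-\fhi_rm_r,\qquad -\fhi_r=\frac{m-b(B_r)+g(B_r)}{4\pi r^2}\le\frac m{4\pi r^2}+Ckr^{1/2}.
\end{equation}

\smallskip\noindent{\it Scales.} Choose $\gamma\in(0,1)$ with $(2+4\gamma)\overline\kappa_+<1$, and let
\[
\delta(\rho)=|\ln(M_0\rho)|^{-1-\gamma},\qquad \Phi(\rho)=\rho\,\delta(\rho)\qquad(0<\rho\le2).
\]
Note that $\int_0^1\delta(\rho)\,d\rho/\rho=o(1)$. Constants $A'\gg A\gg1$ will be fixed below. To each $M\in\{2^{-j}M_0\}$ we associate
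\[
L=\ln\frac1M,\quad \La=b^{-1}(M^{-2}),\quad \ell=\Phi^{-1}(AM),\quad r_c=A'M,\quad s=\frac1{\La\ell^2},\quad \Gamma=\La+\ln(sM^2).
\]
The hypothesis on $F$ gives $(2+4\gamma)\ln L\le\La\ls\ln L$. It also gives $b'\ge b$ at large arguments, and
\begin{equation}\label{slow}
b^{-1}(y')-b^{-1}(y)\ls\ln(\ln y'/\ln y)\qquad\text{for large }y\le y'.
\end{equation}
Since $\ell\approx ML^{1+\gamma}$, we have $sM^2\le L^{-2-2\gamma}$ and
\begin{equation}\label{gap}
\Gamma=\La-(2+2\gamma)\ln L+O(\ln\La)\approx\La .
\end{equation}
This is where the condition $\overline\kappa_+<1/2$ is used.

We construct times $0=t_0<t_1<\dots$ and masses $M_n$ with $M_{n+1}\in\{M_n,M_n/2\}$. During step $n$, all the parameters above are those of $M=M_n$, and $12\ell^2\le t_{n+1}-t_n\le24\ell^2$.

\smallskip\noindent{\it Two functionals.} During step $n$ let
\[
\bar Y(t)=e^{-(t-t_n+M^{2.2})\Delta^2}Y(t_n),\quad \bar g=-\Delta\bar Y,\quad P^\ell(r)=P(\max\{r,\ell\}),\quad u=\fhi-\bar Y-P^\ell .
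\]
Thus $u$ is what remains of $\fhi$ when the slowly varying background is removed. Put $\sigma^\vee=\max\{\sigma,s\}$ and $h(\sigma)=\sigma^\vee\ln(\sigma^\vee/s)-\sigma^\vee+s$, and define
\[
\cG=\int_\Omega\Big(h(\sigma)+B(\fhi)+\frac12|\nabla u|^2\Big)-\int_{B_\ell}\nabla P\cdot\nabla u .
\]
Let $\psi$ be a smooth function with values in $[0,1]$, equal to $1$ on $[0,1/2]$ and to $0$ near $1$. With the constant $C_*$ of Lemma~\ref{lem:barrier} below, set
\[
y(r)=r_c\exp\Big(-\frac{r_c}r-C_*\int_r^1\delta(\rho)\frac{d\rho}\rho\Big),\qquad \zeta(r)=\int_r^1\frac{\psi y}{\rho^2}\,d\rho,\qquad \cQ=\int_\Omega\sigma\zeta .
\]
Then $\zeta\le\min\{1,r_c/r\}$, and $\zeta\ge1/4$ on $B_{2r_c}$. We fix $A=40$.

\smallskip\noindent{\it Induction hypothesis.} We assume that
\begin{equation}\label{star}
m(2r_c,t)\le AM
\end{equation}
during all previous steps, and that at time $t_n$, for some $q_n\ge M$,
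\begin{gather}
\cG\le-\Gamma q_n+M\La^{1/2},\qquad \|\nabla u\|^2\le\La^{3/2}M,\qquad \cQ\le4M,\label{I1}\\
\|\nabla g\|\le M^{-0.51},\qquad \|Y\|_\infty\le d/8,\qquad t_n\le M_0/2 .\label{I2}
\end{gather}

\smallskip\noindent{\it Initial data.} Let $M=M_0$ and $R=M\La^{-3}$. Let $\sigma_0$ be $M^2$ plus a smooth radial bump of mass $q_0=3M/2$, supported in $B_R$ and bounded by $CM/R^3$. Let $\fhi_0$ minimize
\[
J(\fhi)=\int\tfrac12|\nabla\fhi|^2+B(\fhi)-\sigma_0\fhi
\]
among functions with zero mean. Then $\fhi_0$ is radial and $g(0)$ is constant. Hence Hypothesis~\ref{hyp} holds and $Y(0)=0$.

The competitor $\La\min\{1,R/r\}$, minus its mean, shows that $J(\fhi_0)\le-\La q_0+O(M)$. By \eqref{slow}, $\sigma_0\fhi_0\le B(\fhi_0)+(\La+C)\sigma_0$, so $\|\nabla\fhi_0\|^2\ls\La M$. It follows that $\cE(0)\ls1$. Finally,
\[
\cG(0)=\int h(\sigma_0)+J(\fhi_0)+\frac12\int_{r>\ell}|\nabla P|^2\le-\Gamma q_0+O(M\ln\La).
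\]
So \eqref{I1}-\eqref{I2} hold for $n=0$.

\subsection{Proof of Theorem~\ref{thm:blow}: the escaped nutrient}

\begin{lemma}\label{lem:barrier}
There is $C_*$ such that, if $A'$ is large enough and as long as \eqref{star} holds,
\begin{equation}\label{halo}
m(r,t)\le C_*\big(AM+r\delta(r)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell(t)^2$ be continuous and piecewise affine, passing from $\ell_{n-1}^2$ to $\ell_n^2$ during $[t_n,t_n+12\ell_n^2]$ and constant otherwise. Since $\ell_{n-1}\le2\ell_n$, we have $|\ell\ell'|\le1/8$. Set
\[
\rho=(r^2+\ell(t)^2)^{1/2},\qquad \overline m=E(t)\Phi(\rho),\qquad E(t)=\exp\Big(C\int_0^tk^2\Big)\ls1 .
\]
Then $\overline m\le C_*(AM+r\delta(r))$, with $C_*$ independent of $A'$. Choose $A'\ge2C_*A$, so that $\overline m\le r$ for $r\ge r_c$. We have $m\le\overline m$ at $t=0$, at $r=1$, and, by \eqref{star}, for $r\le2r_c$.

Put $X=E\Phi'(\rho)/\rho$. Since $\Phi'\approx\delta$ and $\rho|\Phi''|=o(1)\Phi'$,
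\[
\overline m_{rr}-\tfrac2r\overline m_r\le-(1-o(1))X,\qquad \overline m_t\ge E'\Phi-X/8,\qquad \overline m_r=rX .
\]
As long as $m\le2\overline m$, \eqref{mass} gives, for $r\ge r_c$,
\[
-\fhi_r\overline m_r\le X/4+Ckr^{3/2}X\le X/2+E'\Phi .
\]
Thus $\overline m$ is a supersolution of the linear equation \eqref{mass}. Comparison and continuity in time give $m\le\overline m$.
\end{proof}

By \eqref{halo}, $y'/y\ge m/(4\pi r^2)+r_c/(2r^2)$. Since $\cQ'=\int\sigma(\Delta\zeta+\fhi_r\zeta_r)$, \eqref{mass} gives
\begin{equation}\label{leak}
\begin{split}
\cQ'&\le-\int\sigma\frac{\psi r_cy}{2r^4}+Ck\int\sigma yr^{-3/2}+Cr_c\\
&\le-M^{-2}e^{-C\La^3}\sigma\big(\{M\La^{-3}\le r\le M\}\big)+CkM^{1/2}.
\end{split}
\end{equation}
Over a time $24\ell^2$ the last term contributes at most $C\ell M^{1/2}\le M^{1.4}$. So $\cQ\le5M$, and $m(2r_c)\le4\cQ\le AM/2$. By continuity, \eqref{star} and \eqref{halo} hold on $[t_n,t_n+24\ell^2]$. In particular $m(\ell)\ls M$ and $\|P^\ell\|_\infty=o(1)$.

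\subsection{Proof of Theorem~\ref{thm:blow}: the energy inequality}

Recall that $\|v\|_\infty\ls\|\nabla v\|^{3/4}\|\nabla\Delta v\|^{1/4}$ for $v\in H^2_n\cap H^3$ with zero mean. This inequality, \eqref{I2} and spectral calculus give, on $[t_n,t_n+24\ell^2]$,
\begin{equation}\label{Ybar}
\begin{gathered}
\|\nabla\bar g\|\le\|\nabla g(t_n)\|,\qquad \|\bar Y-Y(t_n)\|_\infty\le M^{0.2},\qquad \|\nabla(\bar Y-Y)(t_n)\|^2\ls M^{1.18},\\
\|\partial_t\bar Y\|_\infty\ls M^{-\frac58\cdot2.2-0.51}=M^{-1.885},\qquad
\|\nabla\bar Y\|_\infty\ls\|\bar Y\|_\infty^{1/3}\|\bar Y\|_{H^3}^{2/3}\ls M^{-0.34}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:energy}
Let $\xi=\nabla\ln\sigma^\vee-\nabla u$ and $D=\int\sigma^\vee|\xi|^2+\|\nabla(g-\bar g)\|^2$. On $[t_n,t_n+24\ell^2]$ we have
\[
\|\nabla u\|^2\ls\La M,\qquad m(r_c)\ge q_n-o(M),\qquad \int_{t_n}^{t_n+24\ell^2}D\ls\La M .
\]
\end{lemma}

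\begin{proof}
By continuity we may assume that $\|\nabla u\|^2\le\La^2M$. The mean of $u$ is $O(M\ell^2)$, so radial symmetry gives $|u(r)|\ls\|\nabla u\|r^{-1/2}+M\ell^2$. Hence
\begin{equation}\label{outer}
|u|=o(1)\ \text{ and }\ |\fhi|\le d/2\quad\text{for }r\ge\ell,\qquad \int|b|\ls M+\ell^{5/2}\|g\|_6 .
\end{equation}
As $g_\Omega=b_\Omega-\sigma_\Omega$, it follows that $\|g\|_6\ls D^{1/2}+M^{-0.51}$ and $\|g-\bar g\|_6\ls D^{1/2}+1$. Moreover $\int_{B_\ell}\nabla P\cdot\nabla u=\int_{B_\ell}(\sigma-\sigma_\Omega)(u-u(\ell))$. Therefore
\begin{equation}\label{Gform}
\cG=\int_\Omega\Big(h(\sigma)+B(\fhi)+\frac12|\nabla u|^2\Big)-\int_{B_\ell}\sigma\fhi+O(M).
\end{equation}

{\it Coercivity.} The part $r_c<r<\ell$ of the last integral is $\ls M+M^{1/2}\|\nabla u\|$. In $B_{r_c}$ we use
\[
h(\sigma)+B(\fhi)-\sigma\fhi\ge\sigma\big(\ln(\sigma/s)-1-b^{-1}(\sigma)\big)\ge-(\Gamma+1)\sigma-M^{-2}.
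\]
The second inequality holds for $\sigma\ge M^{-2}$ because $\ln\sigma-b^{-1}(\sigma)$ is increasing there. For $\sigma\le M^{-2}$ it follows from $b^{-1}(\sigma)\le\La$. Thus
\begin{equation}\label{coer}
\cG\ge\tfrac14\|\nabla u\|^2-\Gamma m(r_c)-CM .
\end{equation}

{\it Time derivative.} We may write
\[
\cG=\int\big(h(\sigma)+B(\fhi)\big)+\tfrac12\|\nabla(\fhi-\bar Y-P)\|^2-\tfrac12\int_{B_\ell}|\nabla P|^2 .
\]
Since $\partial_t(\fhi-\bar Y)=\Delta(g-\bar g+f(\fhi))$, differentiation gives
\[
\cG'=-\int(\nabla\sigma-\sigma\nabla\fhi)\cdot\xi-\|\nabla(g-\bar g)\|^2-\int\nabla(g-\bar g)\cdot\nabla f(\fhi)+\int b\,\partial_t\bar Y .
\]
With $\sigma^\wedge=\min\{\sigma,s\}$ we have
\[
\nabla\sigma-\sigma\nabla\fhi=\sigma^\vee\xi+\nabla\sigma^\wedge+(\sigma^\vee-\sigma)\nabla u-\sigma\nabla(\bar Y+P^\ell).
\]
So the first term of $\cG'$ is at most
\[
-\frac12\int\sigma^\vee|\xi|^2+s\|\nabla u\|^2+\int\sigma|\nabla(\bar Y+P^\ell)|^2+\int\nabla\sigma^\wedge\cdot\nabla u .
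\]
Note that $sM=M^{-1+o(1)}$. By \eqref{Ybar} and \eqref{halo}, the third term is $\ls M^{-0.68}+M^3\ell^{-4}\ls sM$. For the fourth, integration by parts gives
\[
\int_{B_\ell}\sigma^\wedge\sigma+\int\sigma^\wedge(g-\bar g-b)+\sigma_\Omega\int_{r>\ell}\sigma^\wedge+4\pi\ell^2(\sigma^\wedge P_r)(\ell)
\le CsM+s\int|b|+s^{1/6}\|g-\bar g\|_6 ,
\]
where we used $P_r(\ell)\le\sigma_\Omega\ell/3$. Finally, $|\int b\,\partial_t\bar Y|\ls M^{-0.885}+M^{0.6}\|g\|_6$. By \eqref{outer} and Young's inequality,
\[
\cG'+\tfrac14D\le s\|\nabla u\|^2+CsM .
\]
We have $\cG(t_n)\le0$ by \eqref{gap} and \eqref{I1}, and $s\ell^2=1/\La$. Hence \eqref{coer} and Gr\"onwall's lemma give $\|\nabla u\|^2\ls\La M$ and
\[
\cG(t)+\tfrac14\int_{t_n}^tD\le\cG(t_n)+CM .
\]
The other two claims follow from this, \eqref{gap}, \eqref{I1} and \eqref{coer}.
\end{proof}

Call a time $t\in[t_n+12\ell^2,t_n+24\ell^2]$ \emph{good} if $D(t)\le C\La M/\ell^2=C\La^2sM$. For a suitable $C$, the good times have measure at least $6\ell^2$.

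\subsection{Proof of Theorem~\ref{thm:blow}: structure of the droplet}

\begin{lemma}\label{lem:good}
At a good time, $b$ is supported in $B_{CM}$, and $\int|b|+\int B(\fhi)+\int_{B_\ell}|\nabla\fhi|^2\ls M$. Moreover, there is $q$ such that
\begin{gather}
q\le m(r_c)\le m(\La M)\le q+o(M),\qquad \sigma\big(\{M\La^{-3}\le r\le M\}\big)\gs M/\La,\label{good1}\\
\int_\Omega h(\sigma)-\int_{B_\ell}\sigma\fhi\le-\Gamma q+CM\ln\La .\label{good2}
\end{gather}
\end{lemma}

\begin{proof}
{\it Step 1: pointwise bounds.} We have $\|g\|_6\ls M^{-0.51}$, and hence $\int|b|\ls M$ by \eqref{outer}. Where $\fhi<\fhi(\ell)$ we have $-\Delta\fhi\ge g$. The maximum principle therefore gives $\fhi\ge\fhi(\ell)-C\ell^{3/2}\|g\|_6>-d$ in $B_\ell$, so that $b\ge0$. By \eqref{mass},
\begin{equation}\label{far}
|\fhi_r|\ls M/r^2,\qquad \fhi\le d/2+CM/r\qquad\text{in }B_\ell .
\end{equation}
In particular $b=0$ for $r\ge CM$.

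Let $\omega=\sigma^\vee e^{-\fhi}$. In $B_\ell$ we have $\nabla\ln\omega=\xi-\nabla\bar Y$, so
\begin{equation}\label{omega}
\int_{B_\ell}e^\fhi|\nabla\sqrt\omega|^2\ls\La^2sM .
\end{equation}
Since $m(\ell)\ls M\ll s\ell^3$, there is a radius in $(\ell/2,\ell)$ at which $\sigma\le s$. Integrating from that radius gives
\begin{equation}\label{omega2}
\omega(r)\ls s(1+\La^2M/r)\qquad\text{in }B_\ell .
\end{equation}
Let $\hat\fhi=\max_{B_\ell}\fhi$ and $\Theta=(e^{\hat\fhi}/M)^4$. By \eqref{omega2}, $\|\sigma+|g|\|_{L^2(B_\ell)}\ls\Theta^{1/4}$. Also
\[
(\Theta-\Delta)(\fhi-b^{-1}(\Theta))_+\le(\sigma+|g|)1_{B_\ell}.
\]
Hence $\hat\fhi\le b^{-1}(\Theta)+C$, and \eqref{slow} gives $\hat\fhi\le\La+C$.

{\it Step 2: Pohozaev identity.} Take $\rho=CM$ such that $b=0$ for $r\ge\rho$, and let $W=x\eta$, where $\eta$ is a radial cutoff for $B_\rho$. By \eqref{omega},
\[
\int(\nabla\sigma^\vee-\sigma^\vee\nabla\fhi)\cdot W=o(M),\qquad\text{so}\qquad \int\sigma^\vee\nabla\fhi\cdot W=O(M).
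\]
Substitute $\sigma^\vee=-\Delta\fhi+b+(\sigma^\vee-\sigma-g)$. The bracket contributes $o(M)$, because $\int_{B_\ell}|\nabla\fhi|^2\ls\La M$. By \eqref{stress} and \eqref{far}, the rest contributes $-\int_{B_\rho}(\frac12|\nabla\fhi|^2+3B(\fhi))+O(M)$. Thus
\begin{equation}\label{poh}
\int_{B_\ell}|\nabla\fhi|^2+B(\fhi)\ls M .
\end{equation}

{\it Step 3: the mass lies in the saturated core.} Let $R$ be the largest radius at which $b\ge s$, with $R=0$ if there is none, and let $q=m(R)$. By \eqref{slow}, $b^{-1}(s)=\La+O(1)$, so \eqref{far} gives $R\ls M/\La$. The function $\nu=-4\pi r^2\fhi_r$ satisfies $\nu(R)\ge0$. By \eqref{mass},
\begin{equation}\label{nu}
\nu(r)=\nu(R)+m(r)-q+O(r/L)\qquad\text{for }R\le r\le M .
\end{equation}
Hence $\nu$ is nondecreasing up to this error. With $r'=M\La^{-1/2}$, \eqref{poh} on $(r',2r')$ gives $\nu(r')\ls(Mr')^{1/2}$. Therefore $m(r')-q=o(M)$.

For $r'\le r\le\La M$, \eqref{far} and \eqref{omega2} give $\sigma\ls s\La^3e^{C\sqrt\La}$. This region therefore carries mass $o(M)$, and the first part of \eqref{good1} follows. By Lemma~\ref{lem:energy}, $q\ge M/2$. In particular $R>0$.

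{\it Step 4: the core is not too small.} Where $\fhi<\fhi(R)$ in $B_R$, we have $-\Delta\fhi\ge g-s$. By the maximum principle and Step 1, $\fhi=\La+O(1)$ in $B_R$. So $z=(\omega e^\La)^{1/2}$ satisfies
\[
z^2\approx\sigma^\vee\ \text{ in }B_R,\qquad \int_{B_R}z^2\approx M,\qquad \int_{B_R}|\nabla z|^2\ls\La^2sM=o(M/R^2).
\]
The Poincar\'e, Sobolev and trace inequalities give
\begin{equation}\label{core}
z(R)^2\gs M/R^3,\qquad \int_{B_R}\sigma^3\ls M^3/R^6 .
\end{equation}
Since $\fhi(2R)-\fhi(4R)\ls\La$, \eqref{nu} gives $|\nu|\ls\La R$ on $[R,2R]$. Hence $\fhi=\La+O(1)$ also on $[R,R+R/\La]$. By \eqref{omega} and \eqref{core}, $\sigma\gs M/R^3$ on this shell, whose mass is therefore $\gs M/\La$. By \eqref{nu} the same mass is $\ls\La R$. Thus $R\gs M\La^{-2}$, which completes the proof of \eqref{good1}.

{\it Step 5: the entropy.} Jensen's inequality and \eqref{core} give
\[
\int_{B_R}\sigma\ln\sigma\le\frac q2\ln\Big(\frac1q\int_{B_R}\sigma^3\Big)\le q\ln M^{-2}+CM\ln\La .
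\]
So $\int_{B_R}(h(\sigma)-\sigma\fhi)\le-\Gamma q+CM\ln\La$. For $R<r<\ell$, \eqref{omega2} gives $h(\sigma)-\sigma\fhi\le\sigma\ln(\omega/s)\ls\sigma\ln\La$.

For $r>\ell$ let $v=(\sqrt{\sigma^\vee}-\sqrt s)e^{-u/2}$. By \eqref{outer},
\[
\int_{r>\ell}|\nabla v|^2\ls D+s\|\nabla u\|^2\ls\La^2sM .
\]
By \eqref{halo}, each component of $\{r>\ell,\ \sigma>s\}$ is a shell of thickness $\ls\delta(\ell)/(s\ell)\ls\La M$. The function $v$ vanishes on at least one of its two faces. The one-dimensional Poincar\'e inequality gives first $v^2=o(s)$, and then
\[
\int_{r>\ell}h(\sigma)\ls\int_{r>\ell}v^2\ls(\La M)^2\La^2sM=o(M).
\]
This proves \eqref{good2}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:blow}: conclusion}

Let $t_{n+1}$ be a good time preceded by a set of good times of measure at least $\ell^2$. Let $q_{n+1}$ be the number $q$ of Lemma~\ref{lem:good} at that time. By Lemma~\ref{lem:energy} and \eqref{good1}, $q_{n+1}\ge q_n-o(M)$. Set $M_{n+1}=M_n$ if $q_{n+1}\ge M_n$, and $M_{n+1}=M_n/2$ otherwise. In both cases $q_{n+1}\ge M_{n+1}$. We check the induction hypothesis at $t_{n+1}$, marking the objects of the new step with a tilde.

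By \eqref{leak} and \eqref{good1},
\[
\cQ(t_{n+1})\le\cQ(t_n)-Me^{-C\La^3}.
\]
So the bound on $\cQ$ persists if $M$ is unchanged. Moreover, each value of $M$ is kept for at most $e^{C\La^3}\le M^{-0.001}$ steps. If $M$ is halved, then $q_{n+1}<2\tilde M$, and \eqref{good1} and \eqref{halo} give
\[
\tilde\cQ\le m(\La M)+r_c\int_{r>\La M}\frac\sigma r\le2\tilde M+o(M).
\]

At $t_{n+1}$ we have $\|\nabla(g-\bar g)\|\le M^{-1/2}$. For $r>\ell$ we have $\nabla(Y-\bar Y)=\nabla u+\nabla\cN b$, while in $B_\ell$ we use $\|\nabla(Y-\bar Y)\|_\infty\ls M^{-1/2}$. Thus $\|\nabla(Y-\bar Y)\|^2\ls\La M$, and by interpolation $\|Y-\bar Y\|_\infty\le M^{0.2}$. Together with \eqref{Ybar}, this gives
\[
\|\nabla g(t_{n+1})\|\le\|\nabla g(t_n)\|+M^{-1/2},\qquad \|Y(t_{n+1})\|_\infty\le\|Y(t_n)\|_\infty+2M^{0.2}.
\]
Also $t_{n+1}\le t_n+M^{1.9}$. Summing over all previous steps, with at most $M^{-0.001}$ steps for each dyadic value of $M$, we obtain \eqref{I2}.

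Finally, at $t_{n+1}$ the gradient $\nabla\tilde u$ equals $\nabla(\fhi-\tilde{\bar Y})$ for $r<\tilde\ell$, and $\nabla(Y-\tilde{\bar Y})-\nabla\cN b$ for $r>\tilde\ell$. By Lemma~\ref{lem:good} and \eqref{Ybar}, $\|\nabla\tilde u\|^2\ls M$. We have $\tilde s\ge s$, so $\tilde h\le h$. Moreover $\tilde\Gamma=\Gamma+O(1)$, and $|\fhi|\le d$ for $r\ge\tilde\ell$. Hence \eqref{Gform} and \eqref{good2} give
\[
\tilde\cG\le-\tilde\Gamma q_{n+1}+CM\ln\La ,
\]
and \eqref{I1} holds at $t_{n+1}$.

The induction therefore continues indefinitely, with $M_n\to0$ and $t_n\le M_0/2$. Since $m(r_c,t_n)\gs M_n$, we have $\|\sigma(t_n)\|_\infty\gs M_n^{-2}\to\infty$. This contradicts $T_{\max}>M_0$. As $\int_\Omega\sigma_0\le2M_0$, Theorem~\ref{thm:blow} is proved.\qed

\section{Collapse for polynomial potentials}\label{sec:poly}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
We again take the unit ball. Constants may depend on $m_0$ and $\mathfrak M$. At a fixed time let
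\[
X=1+\int_\Omega|\nabla\fhi|^2+|\fhi|^p,\qquad Z=1+\cD^{1/2},\qquad \rho=X^{-\eps}/4,
\]
where $\eps>0$ is small in terms of $p$. We have $|\mu_\Omega|\ls X^{1-1/p}$ and $\|\mu-\mu_\Omega\|_6\ls Z$. By radial symmetry, $|\fhi|\ls\rho^{-1/2}X^{1/2}$ for $r\ge\rho/2$.

Test the second of \eqref{CH} with $\eta^2\fhi$, where $1-\eta$ is a cutoff for $B_{\rho/2}$. The mean of $\fhi$ is fixed, so $|\int\eta^2\fhi|\ls1+\rho^{3/2}X^{1/p}$. We obtain
\[
X_{\rm out}:=1+\int_{r>\rho}|\nabla\fhi|^2+|\fhi|^p\ls\rho^{-2}X^{2/p}+\rho^{-1/2}X^{1/2}+ZX^{1/p}+X^{1-1/p}+\rho^{3/2}X .
\]
Let $W$ be $x$ times a cutoff for $B_\rho$. Then $|\int(\nabla\sigma-\sigma\nabla\fhi)\cdot W|\ls Z$, and hence $|\int\sigma\nabla\fhi\cdot W|\ls Z$. Substitute $\sigma=-\Delta\fhi+F'(\fhi)-\mu$ and apply \eqref{stress} with $B=F$. This gives
\[
\begin{split}
\int_{B_\rho}\tfrac12|\nabla\fhi|^2+3F(\fhi)&\ls X_{\rm out}+Z+\rho\int_{B_{2\rho}}|\mu-\mu_\Omega||\nabla\fhi|+|\mu_\Omega|\int_{B_{2\rho}}|\fhi|\\
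&\ls X_{\rm out}+Z+\rho^2ZX^{1/2}+\rho^{3/2}X .
\end{split}
\]
Altogether $X\ls X^{1-\eps}+ZX^{1/2-2\eps}$, so $X\ls Z^{2\theta}$ for some $\theta<1$. Testing the second of \eqref{CH} with $\fhi-m_0$ now gives
\[
-\cE\ls1+\Big|\int\sigma(\fhi-m_0)\Big|\ls X+ZX^{1/2}\ls(1+\cD)^{\theta'},\qquad \theta'=\tfrac{1+\theta}2<1 .
\]
By \eqref{en}, $(-\cE)'\ge c(-\cE)^{1/\theta'}-1$ as long as $\cE<0$. If $-\cE(0)$ is large, this forces $T_{\max}<\infty$.

To construct such data, let $\sigma_0$ be a positive constant plus a smooth bump of mass $\mathfrak M/2$ supported in $B_R$. Let $\fhi_0$ be $R^{-1/p}$ times a cutoff for $B_R$, plus the constant that makes its mean equal to $m_0$. Then $\cE(0)\le C\ln(1/R)-cR^{-1/p}\to-\infty$ as $R\to0$.
\end{proof}

\end{document}
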